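\documentclass[12pt]{article}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\rft#1{(\ref{#1})}
\def\dfn#1{{\it #1}}
\newenvironment{proof}{\noindent{\it Proof} }{\hfill\rule{2mm}{2mm}\vspace{3mm}}
\newenvironment{claim}[1]{\medskip\noindent\it Claim #1: }{\par\medskip}

\begin{document}
\centerline{\bf A Short Proof Of The Grid Theorem For Planar Digraphs}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Johnson, Robertson, Seymour and Thomas~\cite{planar} proved that every planar digraph of
sufficiently large tree-width has a cylindrical grid of size $n$ as a butterfly minor.
We give a short proof, which shows that tree-width $10^7n^3$ is enough.  Starting from a
haven, it needs only Menger's theorem and elementary plane topology.  It makes no reduction
to Eulerian digraphs, and uses neither Ramsey's theorem, nor the undirected grid theorem,
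nor the rerouting of minimal linkages.

Kawarabayashi and Kreutzer~\cite{KK} extended the theorem to all digraphs.  There are later
proofs in~\cite{HKMM,CILNS,fixed}, all of which construct a cycle of well-linked sets and
then extract a grid from it; nothing of that kind is needed here.  (Of the very
recent~\cite{fixed} we have seen only part of the extraction step.)  For planar digraphs,
Hatzel, Kawarabayashi and Kreutzer~\cite{HKK} obtained a polynomial bound by way of an
Eulerian subdigraph of bounded degree, and according to~\cite{CILNS}, Schmidt and Kreutzer
have announced the bound $O(n^4\log^{12}n)$.  We use the grid of~\cite{planar}.  Some later
papers let the radial paths alternate in direction, so the exponents are not directly
comparable.


\section{Definitions}

Digraphs are finite, and loops and parallel edges are permitted.  Paths, walks and circuits
are always directed, and disjoint subdigraphs have no common vertex.  A \dfn{butterfly minor}
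of $D$ is a digraph obtained from a subdigraph of $D$ by repeatedly contracting an edge that
is the only edge leaving its tail or the only edge entering its head.

The \dfn{cylindrical grid} of size $n$ has vertices $(i,j)$ for $1\le i\le n$ and
$1\le j\le 2n$.  It is the union of the circuits $(i,1),\ldots,(i,2n)$ for $1\le i\le n$,
the paths $(1,j),\ldots,(n,j)$ for $j\le n$, and the paths $(n,j),\ldots,(1,j)$ for $j>n$.

A \dfn{haven} of order $w$ in $D$ chooses a strong component ${\cal B}(Z)$ of $D-Z$ for each
set $Z$ of fewer than $w$ vertices, in such a way that ${\cal B}(Z')\subseteq{\cal B}(Z)$
whenever $Z\subseteq Z'$.  We need just one fact about tree-width, proved in~\cite{dirtw}:
a digraph with no haven of order $w$ has tree-width at most $3w-2$.\\

A \dfn{plane digraph} is a digraph drawn without crossings on the oriented sphere.  All
drawings and arcs are piecewise linear.  Each edge has a left and a right side, and so does
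each circuit.  A circuit \dfn{separates} two sets if it is disjoint from both and they lie on
opposite sides of it.  Disjoint circuits $C_1,\ldots,C_k$ are \dfn{nested} if $C_j$ separates
$C_i$ from $C_l$ whenever $i<j<l$.  They are \dfn{concentric} if in addition they all run the
same way around the annulus between $C_1$ and $C_k$.

A \dfn{curve} is a directed simple arc that meets the drawing in finitely many points, each
of which is a vertex or a point where the arc crosses an edge.  A curve is \dfn{plain} if it
contains no vertex and its ends lie in faces; a single point of a face also counts as a plain
curve.  A \dfn{slice} of nested circuits $C_1,\ldots,C_k$ is a curve with one end on $C_1$
and the other on $C_k$ that meets each $C_i$ in exactly one point.  It therefore lies in the
closed annulus between $C_1$ and $C_k$.


\section{One-Way Traffic}

In this section we obtain concentric circuits as the level sets of a distance function.  This
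is a standard form of planar duality; compare~\cite{torus} and the proof of (6.2)
in~\cite{planar}.  Curves that cross edges in prescribed directions are also the main tool
of~\cite{CS}.

A curve is \dfn{legal} if it crosses edges only from left to right.  It may pass through
vertices in any manner, and its \dfn{cost} is the number of vertices on it.  Legal curves can
be concatenated, since cutting out loops keeps them legal and does not raise the cost.  For
plain curves $Q,Q'$, let $d(Q,Q')$ be the least cost of a legal curve from $Q$ to $Q'$ with
both ends in faces.  We will use the following observation three times.

\medskip
\noindent$(*)$ {\it A legal curve that contains no vertex of a circuit $C$ cannot get from the
right side of $C$ to the left side.  In particular it meets $C$ at most once.}

\begin{lem}\label{levels}
Let $Q,Q'$ be plain curves for a plane digraph, with $d(Q,Q')\ge k$.  There are concentric
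circuits $C_1,\ldots,C_k$, each separating $Q$ from $Q'$, with the following property.  For
$i<j$, every vertex of $C_j$ is the end of a legal slice of $C_i,\ldots,C_j$ of cost $j-i+1$.
\end{lem}

\begin{proof}
Let the \dfn{height} of a face be the least cost of a legal curve from $Q$ to that face.  The
faces incident with any one vertex differ in height by at most one, and the face on the left
of an edge is at least as high as the face on its right.  Faces meeting $Q$ have height $0$,
and faces meeting $Q'$ have height at least $k$.

For $1\le i\le k$, let $E_i$ be the subdigraph formed by the edges with height $i$ on the left
and $i-1$ on the right.  It is disjoint from $Q$ and $Q'$.  At a vertex of $E_i$ the heights
that occur are exactly $i-1$ and $i$.  Hence the $E_i$ are pairwise disjoint, and the edges of
$E_i$ around a vertex alternately enter and leave it.  So $E_i$ is an edge-disjoint union of
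circuits.  A plain curve from $Q$ to $Q'$ crosses $E_i$ from right to left once more often than
from left to right.  Thus one of these circuits, say $C_i$, has $Q$ on its right and $Q'$ on
its left.

Consider a cheapest legal curve from $Q$ to some face.  Its initial parts are also cheapest,
so the height of each face it visits equals the number of vertices it has passed.  It therefore
crosses no edge of $E_i$, and it can meet $C_i$ only at its $i$th vertex.  Applying this to a
cheapest curve from $Q$ to $Q'$, we see that $C_1,\ldots,C_k$ are concentric in this order.

Now let $v$ be a vertex of $C_j$.  Take a cheapest legal curve from $Q$ to a face of height
$j-1$ incident with $v$, and extend it to $v$.  It meets each of $C_1,\ldots,C_j$ exactly once,
at its first, \ldots, $j$th vertex respectively.  The part from $C_i$ onward is the required
slice.
\end{proof}


\section{Surrounded}

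In this section we turn a haven into nested circuits that are well connected to each other in
both directions.  Such a configuration is also an intermediate goal in~\cite{planar}
and~\cite{CEP}, where it is found in an Eulerian digraph.  We find it directly.  The first
lemma is an argument of Sperner type, akin to the topological Helly theorem and to the search
for a separating fundamental cycle in~\cite{LT}.

\begin{lem}\label{poles}
Let $s\ge0$ and let ${\cal B}$ be a haven of order $3s+4$ in a plane digraph.  There are points
$x,y$, not in the drawing, that lie in different faces of ${\cal B}(Z)$ for every set $Z$ of at
most $s$ vertices.
\end{lem}

\begin{proof}
Take any point $y$ not in the drawing, and regard it as the point at infinity of the plane.
Let $U(Z)$ be the unbounded face of ${\cal B}(Z)$, so that $U(Z)\subseteq U(Z')$ when
$Z\subseteq Z'$.  Suppose there is no suitable $x$.  Then every point not in the drawing lies
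in some $U(Z)$ with $|Z|\le s$.  By adding one vertex to $Z$ we can also reach any given vertex
or edge from a face next to it.  So the open sets $U(Z)$ with $|Z|\le s+1$ cover the plane.

Let $T$ be a closed triangle with the drawing in its interior.  By compactness we can
triangulate $T$ so finely that for each node $p$ of the triangulation, all the small triangles
at $p$ lie in a single set $U(Z_p)$, where $|Z_p|\le s+1$, and where $Z_p=\emptyset$ if $p$ is
on the boundary of $T$.  Fix a point $o$ outside $T$, and join it to each node $p$ by an arc
$\gamma_p$ in $U(Z_p)$.

For adjacent nodes $p,q$, follow $\gamma_p$, then the segment $pq$, and then $\gamma_q$
backwards.  This loop lies in $U(Z_p\cup Z_q)$, so it has the same winding number $w(p,q)$
about every point of the connected set ${\cal B}(Z_p\cup Z_q)$.  Note that $w(q,p)=-w(p,q)$.
For a small triangle $pqr$, evaluate $w(p,q)+w(q,r)+w(r,p)$ at a point of
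${\cal B}(Z_p\cup Z_q\cup Z_r)$.  The arcs $\gamma_p,\gamma_q,\gamma_r$ cancel, leaving the
winding number of the boundary of the triangle about this point.  That is zero, because the
triangle lies in $U(Z_p)$.

Adding over all small triangles, oriented counter-clockwise, we find that the sum of $w(p,q)$
along the boundary of $T$ is zero.  But this sum is the winding number of the boundary of $T$
about a point of ${\cal B}(\emptyset)$, which is one, a contradiction.
\end{proof}

\begin{thm}\label{nested}
Let $M\ge2$ and let $D$ be a plane digraph with a haven ${\cal B}$ of order $12M$.  Then $D$
has nested circuits $C_1,\ldots,C_M$, together with $M$ disjoint paths from $C_1$ to $C_M$ and
$M$ disjoint paths from $C_M$ to $C_1$.
\end{thm}

\begin{proof}
Let $x,y$ be given by \rft{poles} with $s=4(M-1)$.  Among the sets of fewer than $M$ vertices,
choose $Z_x$ so that the face of ${\cal B}(Z_x)$ containing $x$ is maximal under inclusion.
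Choose $Z_y$ in the same way for $y$, and let $H={\cal B}(Z_x\cup Z_y)$.

Suppose that, for the plane digraph $H$, there are legal curves from $x$ to $y$ and from $y$ to
$x$, each of cost less than $M$.  Let $X$ be the set of vertices on them, and let
$H'={\cal B}(Z_x\cup Z_y\cup X)$.  By the choice of $x$ and $y$, the first curve meets $H'$,
necessarily by crossing an edge.  This edge lies in a circuit of $H'$.  By $(*)$ that circuit
has $x$ on its left and $y$ on its right, and then the second curve contradicts $(*)$.  So one
of $d(x,y),d(y,x)$ is at least $M$ in $H$, and by \rft{levels}, $H$ has nested circuits
$C_1,\ldots,C_M$ separating $x$ from $y$.

We claim that each $C_i$ meets ${\cal B}(Z)$ whenever $|Z|<M$.  If not, ${\cal B}(Z)$ lies on
one side of $C_i$, say the side containing $y$.  Then the face of ${\cal B}(Z)$ containing $x$
includes $C_i$ and the whole of the side containing $x$.  The face of ${\cal B}(Z_x)$
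containing $x$ lies within that side, since $C_i\subseteq{\cal B}(Z_x)$.  This contradicts the
choice of $Z_x$.

Thus for $|Z|<M$ the strong component ${\cal B}(Z)$ of $D-Z$ meets both $C_1$ and $C_M$, and
Menger's theorem gives the paths.
\end{proof}


\section{Crossing Just Once}

The two families of paths in \rft{nested} may be badly entangled, and we do not try to untangle
them.  In this section we only find a closed curve that many paths of each kind cross exactly
once.  Cutting it into four arcs gives a directed version of the quadrilateral with distant
opposite sides that is familiar from undirected planar graphs (see~\cite{RST}).

A \dfn{$k$-frame} for a plane digraph consists of plain curves $Q_1,Q_2,Q_3,Q_4$ such that each
of $Q_2,Q_4$ meets both $Q_1$ and $Q_3$, and
$$d(Q_1,Q_3)\ge k,\qquad d(Q_2,Q_4)\ge k.$$

\begin{thm}\label{frame}
Let $k\ge1$ and $M=34k+1$.  Let $D$ be a plane digraph with nested circuits $C_1,\ldots,C_M$,
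with $12k$ disjoint paths from $C_1$ to $C_M$, and with $12k$ disjoint paths from $C_M$ to
$C_1$.  Then some subdigraph of $D$ has a $k$-frame.
\end{thm}

\begin{proof}
Call the first $17k$ circuits \dfn{inner} and the last $17k$ \dfn{outer}.  An \dfn{out-path}
is a path from $C_1$ to $C_M$, and an \dfn{in-path} is a path from $C_M$ to $C_1$.  Delete
vertices of the middle circuit $C_{17k+1}$ one at a time, for as long as $12k$ disjoint
out-paths and $12k$ disjoint in-paths remain, and replace $D$ by what is left.  Since every
out-path meets the middle circuit, we stop at some vertex $v$ of that circuit.  By symmetry we
may assume that $D-v$ does not have $12k$ disjoint out-paths.

By Menger's theorem, some set $Y$ of $12k$ vertices, containing $v$, meets every out-path.  Fix
$12k$ disjoint out-paths.  Each contains exactly one vertex of $Y$, and each vertex of $Y$ is
on one of them.

\begin{claim}{1}
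Every inner circuit disjoint from $Y$ has $Y$ on the same side as $C_M$.  Every outer circuit
disjoint from $Y$ has $Y$ on the same side as $C_1$.
\end{claim}

Let $C$ be an inner circuit disjoint from $Y$.  The fixed out-path through $v$ meets $C$ before
$v$, so $C$ can be reached from $C_1$ in $D-Y$.  If some $y\in Y$ were not on the same side of
$C$ as $C_M$, the fixed out-path through $y$ would meet $C$ after $y$, and $D-Y$ would contain
an out-path.  This is impossible.  The argument for outer circuits is the same with directions
reversed.

\begin{claim}{2}
There are a set $Z\supseteq Y$ with $|Z|<16k$, $4k$ disjoint out-paths and $4k$ disjoint
in-paths, such that each of the out-paths has exactly one vertex in $Z$, that vertex is in $Y$,
and either
\begin{enumerate}
\item[(a)] the in-paths avoid $Z$, or
\item[(b)] each of the in-paths has exactly one vertex in $Z$, that vertex is in $Y$, and $D-Z$
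has no in-path.
\end{enumerate}
\end{claim}

If $D-Y$ has $4k$ disjoint in-paths, take $Z=Y$.  Otherwise some set $Y'$ of fewer than $4k$
vertices meets all in-paths of $D-Y$, and we take $Z=Y\cup Y'$.  More than $4k$ of the fixed
out-paths avoid $Y'$.  Now take $12k$ disjoint in-paths of $D$.  All of them meet $Z$, so fewer
than $4k$ meet it more than once, and fewer than $4k$ meet $Y'$.  The rest satisfy (b).  This
proves Claim~2.\\

Choose $k$ inner and $k$ outer circuits disjoint from $Z$, and let $G$ be their union with the
$8k$ paths of Claim~2.  Let $S$ be the set of vertices that lie on a walk from $C_1$ to $C_1$
in $D-Z$.

\begin{claim}{3}
The chosen inner circuits lie in $S$, and the chosen outer circuits are disjoint from $S$.  The
vertices in $S$ form an initial segment of each chosen out-path and a final segment of each
chosen in-path.
\end{claim}

In the proof of this claim, reachability refers to $D-Z$.  The \dfn{inner part} of a chosen
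out-path is the part before its vertex in $Z$.  The inner part of a chosen in-path is the whole
path in case (a), and the part after its vertex in $Z$ in case (b).

All inner parts avoid $Z$, and by Claim~1 they meet every chosen inner circuit.  So these
circuits can be reached from $C_1$ and can reach $C_1$, and hence lie in $S$.  By Claim~1 again,
a chosen out-path meets every chosen outer circuit after its vertex in $Z$.  So these circuits
can reach $C_M$, and hence cannot be reached from $C_1$.

A vertex of a chosen out-path after its vertex in $Z$ can reach $C_M$, and so is not in $S$.
Every vertex of the inner part can be reached from $C_1$, and if it can also reach $C_1$ then
so can all earlier vertices.  This proves the assertion for out-paths.  Similarly, in case (b)
a vertex of a chosen in-path before its vertex in $Z$ can be reached from $C_M$, and so is not
in $S$.  In either case every vertex of the inner part can reach $C_1$, and if it can also be
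reached from $C_1$ then so can all later vertices.  This proves Claim~3.\\

Every chosen path meets every chosen circuit.  By Claim~3, the two subdigraphs of $G$ induced
by $V(G)\cap S$ and by $V(G)-S$ are therefore connected as undirected graphs.  The edges of $G$
between them are $4k$ edges leaving $S$, one from each chosen out-path, and $4k$ edges entering
$S$, one from each chosen in-path.  These edges form a minimal cut, so by planar duality there
is a simple closed curve $\Gamma$ that crosses each of them once and meets $G$ nowhere else.
Orient $\Gamma$ so that it crosses the leaving edges from right to left.

Cut $\Gamma$ into two arcs, each crossing $2k$ leaving edges.  One of the two crosses at least
$2k$ entering edges.  Cutting each arc once more, we divide $\Gamma$ into plain curves
$Q_1,Q_2,Q_3,Q_4$, in this order, such that $Q_2$ and $Q_3$ each cross $k$ leaving edges, and
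$Q_4$ and $Q_1$ each cross at least $k$ entering edges.  We show that they form a $k$-frame
for $G$.

Let $X$ be a set of fewer than $k$ vertices.  It misses a chosen out-path crossing $Q_2$, a
chosen in-path crossing $Q_4$, a chosen inner circuit and a chosen outer circuit.  Follow the
out-path across $\Gamma$ to the outer circuit, go around to the in-path, follow it across
$\Gamma$ to the inner circuit, and go around to the out-path.  This closed walk contains a
circuit of $G-X$ that crosses $\Gamma$ exactly twice, once in $Q_2$ and once in $Q_4$.  The
circuit has $Q_1$ on its right and $Q_3$ on its left.  By $(*)$, $X$ is not the set of vertices
on a legal curve from $Q_1$ to $Q_3$.  Hence $d(Q_1,Q_3)\ge k$.  The same argument, with an
out-path crossing $Q_3$ and an in-path crossing $Q_1$, gives $d(Q_2,Q_4)\ge k$.
\end{proof}


\section{A Piece of Cake}

In this section we build the grid from concentric circuits that have been cut by many slices.
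The slices keep the connecting paths in order, which is why no rerouting is required.  The
staircases below, and the closing of an acyclic grid by returning paths, are constructions
from~\cite{RRST} and~\cite{planar}.

\begin{lem}\label{cake}
Let $n\ge1$, $N=3n$ and $L=28n$.  Let $P_1,\ldots,P_N$ be concentric circuits in a plane
digraph $D$, and let $L$ slices of them be given.  Let ${\cal R}$ be a set of at least $2n$
disjoint circuits, each meeting $P_1$ and $P_N$ and avoiding all the slices.  Suppose that every
two of the slices are separated by a member of ${\cal R}$.  Then $D$ has a cylindrical grid of
size $n$ as a butterfly minor.
\end{lem}

\begin{proof}
We regard the points where the slices meet the $P_i$ as vertices, subdividing edges if
necessary; any new vertices will be suppressed at the end.  The slices are disjoint, and cut
the closed annulus between $P_1$ and $P_N$ into $L$ \dfn{sectors}.  All the $P_i$ pass through
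the sectors in the same cyclic order.  A \dfn{crossing} is a path in the annulus that avoids
the slices and goes from $P_1$ to $P_N$ (\dfn{outward}) or from $P_N$ to $P_1$ (\dfn{inward}).

Each member of ${\cal R}$ contains a crossing of each kind, so there are $2n$ disjoint crossings
of each kind.  Also, every sector contains a crossing.  Indeed, some $R\in{\cal R}$ separates
the two slices that bound the sector.  The intersection of $R$ with the sector therefore has a
component meeting both $P_1$ and $P_N$, and this component contains a crossing.

By reversing the numbering of the $P_i$ if necessary, we may assume that at least $14n$ sectors
contain outward crossings.  Two of the slices cut the annulus into two closed disks, each
including at least $7n$ of these sectors.  One of the disks, $\Delta'$, contains $n$ disjoint
inward crossings.  Let $\Delta$ be the other.  Let $P_i$ pass through $\Delta$ from $w_i$ to
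$u_i$, and through $\Delta'$ from $u_i$ to $w_i$.

We first find returning paths in $\Delta'$.  Consider the union of the $n$ inward crossings and
the parts of $P_1,\ldots,P_N$ in $\Delta'$.  A set of fewer than $n$ vertices misses one of the
crossings, some $P_i$ with $i>2n$, and some $P_j$ with $j\le n$, and so it misses a path of this
union from $u_i$ to $w_j$.  By Menger's theorem the union contains $n$ disjoint paths from
$\{u_{2n+1},\ldots,u_{3n}\}$ to $\{w_1,\ldots,w_n\}$.  They meet $\Delta$ only in their ends.
Since $\Delta'$ is a disk, they join $u_{2n+a}$ to $w_a$ for $1\le a\le n$.

Next we find an acyclic grid in $\Delta$.  Take $7n$ sectors of $\Delta$ that contain outward
crossings, and number them in the order in which the $P_i$ visit them.  For $1\le i<N$, the
crossing in the $t$th of these sectors has a subpath $r(i,t)$ from $P_i$ to $P_{i+1}$ that
otherwise lies strictly between these two circuits.  For $1\le s\le 2n$, let $V_s$ be the
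staircase
$$r(1,2s-1),\quad r(2,2s),\quad r(3,2s+1),\quad\ldots,\quad r(N-1,2s+N-3),$$
where consecutive terms are joined by moving forward along their common circuit in $\Delta$.
This is possible because $2s+N-3\le 7n$.  For $1<i<N$, the path $V_s$ joins $P_i$ in sector
$2s+i-3$ and leaves it in sector $2s+i-2$.  It follows that $V_1,\ldots,V_{2n}$ are disjoint and
that each $P_i\cap V_s$ is a path.  These intersections occur in the order of $i$ along $V_s$,
and in the order of $s$ along the part of $P_i$ in $\Delta$.

For $1\le a\le n$, define a circuit $K_a$ as follows.  Start at $w_a$ and follow $P_a$ to
$V_{2n+1-a}$.  Follow $V_{2n+1-a}$ to $P_{2n+a}$, follow $P_{2n+a}$ to $u_{2n+a}$, and take the
returning path to $w_a$.  The circuits $K_1,\ldots,K_n$ are disjoint.  Add to them the
following $2n$ disjoint paths:
\begin{itemize}
\item for $1\le j\le n$, the part of $V_j$ from $P_1\cap V_j$ to $P_n\cap V_j$ inclusive, which
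meets $K_1,\ldots,K_n$ in this order;
\item for $n<j\le 2n$, the part of $P_j$ from $P_j\cap V_{n+1}$ to $P_j\cap V_{2n}$ inclusive,
which meets $K_n,\ldots,K_1$ in this order.
\end{itemize}
Each $K_a$ meets each of these paths in a single subpath, and meets them in the order
$j=1,\ldots,2n$.  In the union, every edge of such a common subpath is the only edge leaving its
tail, so we may contract each common subpath to a vertex.  All other vertices have in-degree and
out-degree one.  Suppressing them, again by butterfly contractions, leaves the cylindrical grid
of size $n$.
\end{proof}


\section{The Grid at Last}

A frame gives two families of concentric circuits that cross each other.  In this section we
show that one of the two can be sliced as in \rft{cake}.  The point is that a cheap slice of the
first family either stays between nearby members of the second, or is itself a slice of many
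members of the second.

\begin{thm}\label{grid}
Let $n\ge1$ and $k=6272n^3$.  Every plane digraph with a $k$-frame has a cylindrical grid of
size $n$ as a butterfly minor.
\end{thm}

\begin{proof}
Let $N=3n$, $L=28n$ and $W=(L+1)N$.  Then $k=8L^2n$, which is at least $2L^2(N+1)$ and at least
$(2L+1)W$.  Let $Q_1,\ldots,Q_4$ be the frame.  By \rft{levels} there are concentric circuits
$A_1,\ldots,A_k$ separating $Q_1$ from $Q_3$, and concentric circuits $B_1,\ldots,B_k$
separating $Q_2$ from $Q_4$.  Each $A_i$ meets both $Q_2$ and $Q_4$, and so shares a vertex with
each $B_j$.

For $1\le\alpha\le 2L^2$, call $A_{\alpha(N+1)}$ a \dfn{divider}, and call the $N$ circuits just
before it \dfn{block} $\alpha$.  For $1\le i\le 2L+1$, call $F_i=B_{iW}$ a \dfn{marker}.  For
each $\alpha$ and each $1\le j\le L$, \rft{levels} gives a legal slice $\sigma(\alpha,j)$ of
block $\alpha$ that has cost $N$ and ends at a vertex of $F_{2j}$.

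Suppose first that there is an $\alpha$ such that, for every $j$, the slice $\sigma(\alpha,j)$
meets neither $F_{2j-1}$ nor $F_{2j+1}$.  Then $\sigma(\alpha,j)$ lies strictly between these
two markers.  We apply \rft{cake} to block $\alpha$ and these $L$ slices, with
${\cal R}=\{F_1,F_3,\ldots,F_{2L+1}\}$.

Otherwise each of the $2L^2$ blocks has a legal slice of cost $N$ that meets two consecutive
markers.  There are only $2L$ pairs of consecutive markers, so some $L$ of these slices, from
different blocks, meet the same pair $F_i,F_{i+1}$.  They contain $LN$ vertices in all.  Hence
among $B_{iW},\ldots,B_{(i+1)W}$ there are $N$ circuits $P_1,\ldots,P_N$, in order, that contain
none of these vertices.  Each of the $L$ curves meets each of $P_1,\ldots,P_N$, and by $(*)$ it
does so exactly once.  So it includes a slice of $P_1,\ldots,P_N$.  These $L$ slices avoid the
dividers, and every two of them are separated by a divider.  We apply \rft{cake} to
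$P_1,\ldots,P_N$ and these slices, with ${\cal R}$ the set of dividers.
\end{proof}

\begin{thm}\label{main}
Let $n$ be a positive integer and $D$ a planar digraph.  If $D$ has a haven of order
$3\cdot10^6n^3$, and in particular if $D$ has tree-width at least $10^7n^3$, then $D$ has a
cylindrical grid of size $n$ as a butterfly minor.
\end{thm}

\begin{proof}
Tree-width at least $10^7n^3$ gives such a haven, by the fact quoted in Section~1.  Draw $D$ on
the sphere, and let $k=6272n^3$ and $M=34k+1$.  Since $12M\le 3\cdot10^6n^3$, \rft{nested} gives
$M$ nested circuits with $M\ge12k$ disjoint paths in each direction between the first and the
last.  By \rft{frame} a subdigraph of $D$ has a $k$-frame, and by \rft{grid} that subdigraph has
the required minor.
\end{proof}


\end{document}
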